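# Asymptotic Dimensional Reduction, Quantum Order by Disorder, and Directional Order in Square and Cubic Compass Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine compass models, in which each spin component interacts along its own lattice axis. The classical square-lattice model has been proposed to be exactly equivalent to an XY chain. That identity fails at fourth order in the inverse temperature, and we prove an asymptotic replacement for quantum spins. At large spin $S$ and low temperature, the square-lattice model has the free energy of the quantum XY chain, and the cubic model that of a two dimensional Bose gas, with a controlled error. The reduction is accompanied by the spontaneous choice of an axis. For every sufficiently large $S$ we prove directional long range order on both lattices, in the ground state and over an interval of temperatures starting from zero. The earlier theorem for equal couplings required $T\gg S^{-1/2}$ and applied only to the square lattice.

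## I. Introduction

This article concerns the sense in which symmetries acting on lines and planes lower the dimension of a spin system. Nussinov [1] proposed that the classical square-lattice compass model has exactly the partition function of an XY chain. We will find that the equivalence holds asymptotically, and that it coexists with a kind of order that no chain has at positive temperature.

On the square lattice the line symmetries forbid a magnetization at $T>0$ [2]. They permit directional order, in which the spins select an axis but no sign. This was seen in classical simulations [3] and analyzed by classical spin wave methods [4].

For quantum spins with equal couplings, the strongest theorem known to us is that of Biskup, Chayes and Starr [5]. With spins scaled to unit length, it gives directional order on the square lattice for $\beta_0\le\beta\ll\sqrt S$. For every $S$, this excludes the ground state and the temperatures at which zero point motion dominates. The quantum cubic model is not covered there, and its simulation is hindered by a sign problem [6]. Recently Shtengel [7] proved ground state order for $S=1/2$ on the square lattice, provided one coupling is more than twice the other. We will remove the lower limit on the temperature in [5] and will also treat the cubic lattice.

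In Section II we test the exact identity against the high temperature series. In Section III we state our results and the two free energy bounds on which they rest.

In Section IV we bound the spin wave free energy about an arbitrary configuration. In Section V we transfer this bound to the spin model.

In Section VI we convert free energies into probabilities, uniformly down to $T=0$. Section VII completes the proof of order, and Section VIII discusses the scope of the results.

Two themes recur. The classical ground states are labeled by data attached to lines, so their entropy is a surface term. Their quantum fluctuations are compared by the Golden–Thompson inequality, whose remainder measures the area of the domain walls.

## II. A high temperature expansion

The model of [1] has unit planar spins $(x_r,y_r)$ and energy
$$-\sum_r\,(x_rx_{r+e_1}+y_ry_{r+e_2}).$$
At $\beta=0$ we have $\langle x^2\rangle=1/2$, $\langle x^4\rangle=3/8$ and $\langle x^2y^2\rangle=1/8$. On a large torus, only terms containing each bond an even number of times contribute.

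A single bond has fourth cumulant $-3/64$. The squares of two adjacent bond variables have covariance $1/32$ if the bonds are collinear and $-1/32$ if they are perpendicular. Per site there are two bonds, two collinear pairs and four perpendicular pairs. Hence $\ln Z$ per site is
$$\frac{\beta^2}{4}+\beta^4\Big[-\frac{2}{24}\cdot\frac{3}{64}+\frac14\cdot\frac{2-4}{32}\Big]+\dots=\frac{\beta^2}{4}-\frac{5\beta^4}{256}+\dots$$
The chain gives $\ln I_0(\beta)=\beta^2/4-4\beta^4/256+\dots$ instead. The difference comes from the diagram in which two $x$ lines and two $y$ lines join the same pair of sites, which exists only on the chain. Such a discrepancy was to be expected from [3].

## III. An asymptotic solution to the quantum compass models

Place spins $S$ on the torus of side $L$ in $d=2$ or $3$ dimensions, with $L$ a power of two. Put $\hbar=1/S$ and $\vec s_r=\hbar\vec S_r$, so that $|\vec s_r|^2=1+\hbar$. The Hamiltonian is [8]
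$$
\begin{aligned}
H&=L^d(1+\hbar)-\sum_r\sum_{\alpha\le d}s^\alpha_rs^\alpha_{r+e_\alpha}\\
&=\frac12\sum_r\sum_{\alpha\le d}\big(s^\alpha_{r+e_\alpha}-s^\alpha_r\big)^2+\delta_{d,2}\sum_r(s^3_r)^2 .
\end{aligned}\tag{1}
$$
We compare it with the XY chain
$$H_{\rm ch}=\frac12\sum_r\sum_{\alpha=1,2}\big(s^\alpha_{r+1}-s^\alpha_r\big)^2+\sum_r(s^3_r)^2 .\tag{2}$$

Write $T=1/\beta$, with $T=0$ meaning the limit $\beta\to\infty$ at fixed $L$. Define
$$\eta=\max(T,\hbar),\qquad v(k)=2-2\cos k,\qquad \phi(\omega)=T\ln\Big(2\sinh\frac{\hbar\omega}{2T}\Big).$$
Throughout, $\eta$ is smaller than a fixed constant. The letters $c,C$ denote positive constants independent of $S$, $T$ and $L$.

**Result 1 (dimensional reduction).** *The free energy per site of (1), in the limit $L\to\infty$, obeys*
$$|f-f_{\rm sw}|\le C\eta^{13/12},\tag{3}$$
*where*
$$f_{\rm sw}=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\phi\big(\sqrt{2v(k)}\big)\quad(d=2),\qquad 
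f_{\rm sw}=\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,\phi\big(\sqrt{v(k_1)v(k_2)}\big)\quad(d=3).$$
*The chain (2) obeys (3) with the $d=2$ expression. Thus the square-lattice model and the chain have the same free energy up to $O(\eta^{13/12})$.*

No relation between $T$ and $\hbar$ is assumed. At $T=0$, $f_{\rm sw}$ equals $2\sqrt2\,\hbar/\pi$ for $d=2$ and $8\hbar/\pi^2$ for $d=3$. The lower dimensional spectra are known from formal spin wave theory [9]; the content of (3) is the error bound.

**Result 2 (directional order).** *Let $q^\alpha_r=(s^\alpha_r)^2$. For every small $\delta>0$ there is an $\eta_\delta>0$ with the following property. Suppose that $S\ge1/\eta_\delta$ and*
$$0\le T\le\eta_\delta\quad(d=2),\qquad\qquad 0\le T\le\eta_\delta\,S^{-72/73}\quad(d=3).\tag{4}$$
*Then for all large $L$, all sites $r$ and all $\alpha\le d$,*
$$\big\langle q^\alpha_0(1-q^\alpha_r)\big\rangle\le\delta,\qquad \big|\langle q^\alpha_0\rangle-1/d\big|\le\delta .\tag{5}$$
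*The infinite system has $d$ distinct translation invariant KMS states $\langle\cdot\rangle_\alpha$ (ground states if $T=0$), with*
$$\langle s^\alpha_rs^\alpha_{r+e_\alpha}\rangle_\alpha\ge1-C\delta,\qquad 
|\langle s^\gamma_rs^\gamma_{r+e_\gamma}\rangle_\alpha|\le C\delta\quad(\gamma\ne\alpha,\ \gamma\le d).\tag{6}$$

Both results rest on a pair of bounds. Put $q_r=q^1_r$, whose spectrum lies in $[0,1]$, and define
$$F=\sum_{\langle rr'\rangle}w(q_r,q_{r'}),\qquad w(q,q')=q(1-q')+q'(1-q).$$
The sum runs over all nearest neighbor bonds. The operator $F\ge0$ counts domain walls and spins that are tilted away from the axes. Let
$$g=c_0\eta\theta,\qquad \theta=1\quad(d=2),\qquad\theta=(\hbar/\eta)^4\quad(d=3),$$
where the constant $c_0\le1$ is fixed in Section IV. We will show that, for $L\ge2\eta^{-1/11}$,
$$-T\ln{\rm Tr}\,e^{-\beta H}\le L^d\big(f_{\rm sw}+C\eta^{13/12}\big),\tag{7}$$
$$-T\ln{\rm Tr}\,e^{-\beta(H-gF)}\ge L^d\big(f_{\rm sw}-C\eta^{13/12}\big).\tag{8}$$
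Since $F\ge0$, these imply (3).

We work at $T>0$. For $T\le\hbar$, all length scales and final bounds are independent of $T$, so the conclusions pass to $T=0$.

## IV. Spin waves about an arbitrary configuration

Consider a periodic cube with $V=\ell^d$ sites, where $\ell\ge4$ is a power of two. Let $\vec n_r$ be any unit vectors, subject to $n^3_r=0$ if $d=2$. Set $p_\alpha(r)=(n_r^\alpha)^2$.

For $0<\mu\le1$, let $D={\rm diag}(D_1,D_2,D_3)$ act on three-component fields. Here $D_\alpha$ is the Fourier multiplier $v(k_\alpha)+\mu$, except that $D_3=2+\mu$ if $d=2$. Let $J$ act at site $r$ as $\vec n_r\times$.

The spin wave Hamiltonian is $\frac\hbar2\,\xi^TD\xi$, where $\vec\xi_r$ is a canonical pair in the plane normal to $\vec n_r$ (Appendix A). Its $V$ frequencies $\omega_j\in[\mu,5]$ are the positive eigenvalues of $iBJB^T$, for any real $B$ with $B^TB=D$. Its free energy is
$$\mathcal E(n)=\sum_j\phi(\omega_j).$$

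For $\vec n\equiv(1,0,0)$ the free energy per site is $f_{\ell,\mu}=\overline{\phi(\sqrt{D_2D_3})}$, where the bar averages over the allowed momenta. Since $0<\omega\phi'(\omega)\le T+\hbar\omega/2$,
$$0\le\phi(\omega')-\phi(\omega)\le C\eta\ln(\omega'/\omega)\qquad(0<\omega\le\omega'\le5).\tag{9}$$
The error of a Riemann sum is bounded by the total variation divided by $\ell$, and $\int\ln(1+\mu/v)\,dk\le C\sqrt\mu$. Therefore
$$-C\eta\,\frac{\ln(5/\mu)}{\ell}\le f_{\ell,\mu}-f_{\rm sw}\le C\eta\Big(\sqrt\mu+\frac{\ln(5/\mu)}{\ell}\Big).\tag{10}$$

Let $F(n)$ be $F$ evaluated at $q_r=p_1(r)$, and let
$$U(n)=\sum_r\sum_{\alpha\le d}|p_\alpha(r+e_\alpha)-p_\alpha(r)|,$$
which vanishes on classical ground states. *There are constants $c_0,C_0$ such that, for all $n$, $\ell$ and $\mu$,*
$$\mathcal E(n)\ge Vf_{\ell,\mu}+g\,\big[F(n)-C_0U(n)\big].\tag{11}$$

To prove this, put $b=\hbar/T$ and use
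$$\beta\phi(\omega)=\ln(b\omega)+\sum_{m\ge1}\ln\big(1+\omega^2/\nu_m^2\big),\qquad\nu_m=2\pi m/b.\tag{12}$$
Each term is handled by the following inequality, derived in Appendix B. Let $W$ be an isometry and let $X,Y\ge0$, with at least one of them invertible. With $X_t=e^{-tX/2}$, $Y_t=e^{-tY/2}$ and $\|\cdot\|_2$ the Hilbert–Schmidt norm,
$$
\begin{aligned}
{\rm Tr}\ln(X+W^\dagger YW)\ge\int_0^\infty\frac{dt}{t}\Big\{&{\rm Tr}\big[e^{-t}-X_t^2\,W^\dagger Y_t^2W\big]\\
&+\big\|(1-WW^\dagger)Y_tWX_t\big\|_2^2+\tfrac12\big\|[X_t,W^\dagger Y_tW]\big\|_2^2\Big\}.
\end{aligned}\tag{13}
$$

In the rest of this section, indices $\alpha,\beta,\gamma$ that appear together are distinct. A function $u(D_\alpha)$ connects only sites on a common $\alpha$-line, and $u_\alpha(j)$ denotes its kernel at distance $j$. Expanding in the hopping matrix, whose entries are nonnegative, gives
$$\big(e^{-tD/2}\big)_\alpha(1)\ge ct\qquad(0<t\le2,\ \alpha\le d).\tag{14}$$

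### A. The thermal term

Let $W$ be the inclusion of the fields normal to $n$, so that $WW^\dagger=1-nn^T$ at each site. Then $\sum_j\ln\omega_j=\frac12{\rm Tr}\ln W^\dagger DW$.

Apply (13) with $X=0$ and $Y=D$. The first term integrates to
$${\rm Tr}\,(1-nn^T)\ln D=\sum_{r,\gamma}p_\gamma(r)\,\overline{\ln D_\alpha D_\beta}.$$
In the second term, the block joining $r$ to $r+e_\alpha$ contributes $(Y_t)_\alpha(1)^2\,p_\alpha(r)[1-p_\alpha(r+e_\alpha)]$. Keeping only $1\le t\le2$ in this term, we find
$$\sum_j\ln\omega_j\ge\frac12\sum_{r,\gamma}p_\gamma(r)\,\overline{\ln D_\alpha D_\beta}+c\,G_0,\tag{15}$$
$$G_0=\sum_r\sum_{\alpha\le d}p_\alpha(r)\,[1-p_\alpha(r+e_\alpha)].$$

### B. The quantum terms

The matrix $D^{1/2}J^TDJD^{1/2}$ has each $\omega_j^2$ as a double eigenvalue, and its other eigenvalues vanish. With $X=\nu^2D^{-1}$ it follows that
$$2\sum_j\ln(1+\omega_j^2/\nu^2)={\rm Tr}\ln(X+J^TDJ)-{\rm Tr}\ln X .$$
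Apply (13) with $Y=D\oplus0$ and the isometry $W\psi=J\psi\oplus nn^T\psi$. After ${\rm Tr}\ln X$ is subtracted, the first term becomes
$$\int_0^\infty\frac{dt}t\,{\rm Tr}\big[e^{-t\nu^2D^{-1}}J^T(1-e^{-tD})J\big]=2\sum_{r,\gamma}p_\gamma(r)\,\overline{\ln(1+D_\alpha D_\beta/\nu^2)}.$$
Here we used that an $\alpha$-line and a $\beta$-line meet in at most one site, so that
$${\rm Tr}\,[u(D_\alpha)\,n^\gamma\, u'(D_\beta)\,n^\gamma]=u_\alpha(0)\,u'_\beta(0)\sum_rp_\gamma(r)$$
for any functions $u,u'$.

We now keep the commutator in (13). We have $W^\dagger Y_tW=1-J^ThJ$ with $h=1-e^{-tD/2}$. The $(\alpha,\beta)$ block of $J^ThJ$ is $-n^\beta h_\gamma n^\alpha$. The corresponding block of the commutator is therefore
$$(X_t)_\alpha\,n^\beta h_\gamma n^\alpha-n^\beta h_\gamma n^\alpha\,(X_t)_\beta .$$
For $\alpha,\beta\le d$, take its matrix element between $r-e_\alpha$ and $r+je_\gamma$. Use $j=0$, and also $j=1$ if $d=3$. The second product cannot change the $\alpha$ coordinate, so the element equals
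$$(X_t)_\alpha(1)\;n_r^\beta\;h_\gamma(j)\;n^\alpha_{r+je_\gamma}.$$

Let $\nu\ge1$ and $1\le t\nu^2\le2$. Then $h_\gamma(0)\ge ct$, and $|h_\gamma(1)|\ge ct$ for $d=3$ by (14). Moreover
$$(X_t)_\alpha(1)=\overline{\cos k\;\exp\big[-t\nu^2/(2v(k)+2\mu)\big]}\le-c .$$
To see this, pair $k$ with $\pi-k$. Every pair contributes a nonpositive amount. The pairs with $|\cos k|\ge1/2$, which make up at least half of the total, each contribute less than a negative constant.

Integrating over this range of $t$ gives, for every $\nu>0$,
$$\sum_j\ln\Big(1+\frac{\omega_j^2}{\nu^2}\Big)\ge\sum_{r,\gamma}p_\gamma(r)\,\overline{\ln\Big(1+\frac{D_\alpha D_\beta}{\nu^2}\Big)}+c\,\nu^{-4}\,\mathbf 1_{\nu\ge1}\,G_1,\tag{16}$$
$$G_1=\sum_r\sum_{\substack{\alpha,\beta\le d\\ \alpha\ne\beta}}p_\beta(r)\,\big[p_\alpha(r)+\delta_{d,3}\,p_\alpha(r+e_\gamma)\big].$$

The last term in $G_1$ is what makes the cubic lattice tractable. A plane of spins along axis 1 can be stacked on a plane of spins along axis 2 at no classical cost. This wall is invisible to $G_0$, but $G_1$ counts it.

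### C. Summation

Insert (15) and (16) into (12). The main terms are the same for all $\gamma\le d$, and $\sum_{\gamma\le d}p_\gamma=1$. Also $\sum_{\nu_m\ge1}\nu_m^{-4}\ge c\min(b,b^4)$. Hence
$$\mathcal E(n)\ge Vf_{\ell,\mu}+cT\,G_0+cT\min(b,b^4)\,G_1 .\tag{17}$$

For $d=2$ we have $p_2=1-p_1$ and $|w(q,q')-w(q,q)|\le|q-q'|$. These give $F(n)\le2G_1+U$ and $G_1\le G_0+U$. Using $G_0$ when $T\ge\hbar$ and $G_1$ when $T\le\hbar$ yields (11).

For $d=3$ we have $T\min(b,b^4)=\eta\theta$. On a bond $r'=r+e_i$,
$$w\big(p_1(r),p_1(r')\big)\le\sum_{\alpha\ne\beta}p_\alpha(r)\,p_\beta(r').$$
If neither index equals $i$, the term already occurs in $G_1$. Otherwise we move the factor $p_i$ to the other end of the bond. This produces an on-site term of $G_1$, with an error counted in $U$. Thus $F(n)\le C(G_1+U)$, and (11) follows.

## V. From spin waves to spins

We now prove (7) and (8). Comparisons with bosons through localization in boxes were used for the Heisenberg ferromagnet in [10]. The additional difficulty here is the large set of classical ground states.

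Write (1), (2), or the restriction of either sum of squares to a box, as $H=\frac12|B_0s|^2$. Appendix A represents the spins on a Fock space, with boson numbers $N_r$ counted relative to any configuration $n$. It shows that for $0<\varepsilon\le1/2$,
$$\pm(H-H_n)\le\varepsilon H_n+\frac{C\hbar^2}{\varepsilon}\sum_r(N_r+1)^2,\qquad H_n=\tfrac12\big|B_0(n+\sqrt\hbar\,\xi)\big|^2 .\tag{18}$$
Also $|\vec\xi_r|^2=2N_r+1$.

### A. The upper bound

Take $\vec n\equiv(1,0,0)$ on the whole torus, with $\mu=\eta^{1/3}$ and $\varepsilon=\eta^{1/6}$. Let $\rho_\mu$ be the Gibbs state of $\frac\hbar2\xi^TD\xi\ge H_n$. Its energy per site is at most $C\eta$, so $\hbar\langle N_r+1\rangle\le C\eta/\mu$. Wick's theorem then gives $\hbar^2\langle(N_r+1)^2\rangle\le C\eta^2/\mu^2$.

In Appendix A, each Fock space is the product of the spin space and an auxiliary factor with occupation $j_r\le\hbar N_r$. Tracing out the auxiliary factors gives a trial state for the spins. A mode with mean occupation $y$ has entropy at most $(1+y)\ln(1+y)-y\ln y\le C\sqrt y$. By subadditivity, the partial trace lowers the entropy by at most $C\sqrt{\eta/\mu}$ per site.

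The variational principle and (18) bound the free energy per site by
$$f_{L,\mu}+C\Big(\varepsilon\eta+\frac{\eta^2}{\varepsilon\mu^2}+T\sqrt{\eta/\mu}\Big)\le f_{L,\mu}+C\eta^{7/6}.$$
Together with (10), this proves (7).

### B. Fixing the lines

For the lower bound, let $\ell$ be the power of two in $[\eta^{-1/11},2\eta^{-1/11})$. Choose new parameters
$$\varepsilon=1/\ell,\qquad\mu=c_1\ell^{-3},\qquad M=c_2\,\varepsilon\mu/\hbar ,$$
with $c_1,c_2$ small constants. We write ${\rm err}$ for any quantity bounded by $CV\eta\ln(1/\eta)/\ell$, which is at most $CV\eta^{13/12}$.

Divide the torus into boxes $\Lambda$ of side $\ell$. Drop the squares in (1) that join different boxes, and use $w\le1$ on the corresponding bonds of $F$. By (10), it suffices to show that every density matrix $\sigma$ of one box obeys
$$\langle H_\Lambda-gF_\Lambda\rangle_\sigma-T\mathcal S(\sigma)\ge Vf_{\ell,\mu}-{\rm err},\tag{19}$$
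where $\mathcal S$ is the entropy.

Measure the first spin of every line of the box in the coherent state basis, leaving it in the coherent state $|\Omega\rangle$ that was found. Averaged over outcomes, this is a unital channel, so it does not lower the entropy. The upper and lower symbols of $s^\alpha$ and $(s^\alpha)^2$ differ by $O(\hbar)$ [11], so the channel changes these operators by $O(\hbar)$ in norm. It therefore changes $\langle H_\Lambda-gF_\Lambda\rangle$ by at most $C\hbar\ell^{d-1}$.

For $\alpha\le d$, let $m^\alpha_r$ be the value of $\Omega^\alpha$ found at the start of the $\alpha$-line through $r$, rounded to a multiple of $\sqrt\eta$. If $d=2$, set $m^3_r=0$. There are at most $(C/\sqrt\eta)^{d\ell^{d-1}}$ possible labels $m$.

The entropy of a mixture exceeds the mean entropy of its constituents by at most the logarithm of their number. Multiplied by $T$, this logarithm is an ${\rm err}$ term. It is thus enough to prove (19) for each state $\sigma_m$ conditioned on a label.

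Fix $m$ and put $\Gamma=\sum_r|\vec s_r-\vec m_r|^2$. At the start of an $\alpha$-line, $\langle(s^\alpha-m^\alpha)^2\rangle\le C\eta$. Summing the differences along each line and using the Cauchy–Schwarz inequality gives
$$\langle\Gamma\rangle\le CV\eta+C\ell^2\langle H_\Lambda\rangle .\tag{20}$$

Let $\vec n_r=\vec m_r/|\vec m_r|$, or $\vec n_r=(1,0,0)$ if $\vec m_r=0$. On the spin space $N_r=S-\vec n_r\cdot\vec S_r$, and
$$|\vec s_r-\vec m_r|^2=\hbar+|\vec n_r-\vec m_r|^2+2|\vec m_r|\,\hbar N_r .$$
It follows that $\sum_r|\vec n_r-\vec m_r|^2\le\Gamma$. It also follows that $\hbar N_\Lambda\le8\Gamma$, where $N_\Lambda=\sum_rN_r$. For the latter, treat $|\vec m_r|\ge1/2$ and $|\vec m_r|<1/2$ separately, and use $\hbar N_r\le2$.

Since $m^\alpha$ is constant on $\alpha$-lines, $U(n)\le C\sum_r|\vec n_r-\vec m_r|$. The operator $F_\Lambda$ is a Lipschitz function of each of the commuting $s^1_r$, and the extra periodic bonds in $F(n)$ are nonnegative. Thus
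$$\langle F_\Lambda\rangle\le F(n)-C_0U(n)+C\sqrt{V\langle\Gamma\rangle}.$$
Now $Cg\sqrt{V\langle\Gamma\rangle}\le\mu\langle\Gamma\rangle+CV\eta^2/\mu$ and $2\mu\hbar N_\Lambda\le16\mu\Gamma$. For small $c_1$, (20) gives $17\mu\langle\Gamma\rangle\le\varepsilon\langle H_\Lambda\rangle+{\rm err}$. We conclude that
$$\langle H_\Lambda-gF_\Lambda\rangle\ge\langle K\rangle-g\,[F(n)-C_0U(n)]-{\rm err},\tag{21}$$
$$K=(1-\varepsilon)H_\Lambda+2\mu\hbar N_\Lambda .$$

### C. Removing the anharmonic terms

It remains to show that
$$-T\ln{\rm Tr}\,e^{-\beta K}\ge\mathcal E(n)-{\rm err}.\tag{22}$$
Indeed, $\langle K\rangle-T\mathcal S$ is at least the left side of (22). The terms $g[F(n)-C_0U(n)]$ in (11) and (21) then cancel, and (19) results.

Choose functions $\chi_1,\chi_2$ of $N_\Lambda$ with $\chi_1^2+\chi_2^2=1$ and slopes at most $C/M$. Require $\chi_1=0$ for $N_\Lambda\ge2M$ and $\chi_2=0$ for $N_\Lambda\le M$. Note that $M\ge c\eta^{-7/11}\ge1$. Since $H_\Lambda$ has norm at most $CV$ and changes $N_\Lambda$ by at most two,
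$$K=\sum_i\chi_iK\chi_i+\frac12\sum_i[\chi_i,[\chi_i,K]]\ge\sum_i\chi_iK\chi_i-\frac{CV}{M^2},$$
and $V/M^2$ is an ${\rm err}$ term.

On the range of $\chi_1$, the last term of (18) is at most $\mu\hbar(N_\Lambda+V)$ if $c_2$ is small. As quadratic forms on the ranges of $\chi_1$ and $\chi_2$ respectively,
$$K\ge K_1=(1-\varepsilon)^2\big(H_n+\tfrac12\mu\hbar|\xi|^2\big)-2\mu\hbar V,\qquad K\ge K_2=\mu\hbar(M+N_\Lambda).$$
The map $\psi\mapsto\chi_1\psi\oplus\chi_2\psi$ is an isometry into two copies of Fock space. By the min–max principle,
$${\rm Tr}\,e^{-\beta K}\le e^{\beta\,{\rm err}}\big({\rm Tr}\,e^{-\beta K_1}+{\rm Tr}\,e^{-\beta K_2}\big).$$

By (9), the free energy of $K_2$ is at least $\mathcal E(n)+\mu\hbar M-CV\eta\ln(1/\eta)$. This exceeds $\mathcal E(n)$, because $\mu\hbar M\ge c\eta^{7/11}$ while $V\eta\le C\eta^{8/11}$.

The bracket in $K_1$ is a nonnegative quadratic polynomial with a positive definite leading part. A unitary shift of the canonical variables removes its linear terms and leaves a nonnegative constant. What remains is the spin wave Hamiltonian with free boundaries.

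Closing the box periodically adds $a=d\ell^{d-1}$ rows to $B$. The free matrix $iBJB^T$ is thus a principal submatrix of the periodic one. With frequencies in decreasing order, Cauchy interlacing gives $\omega_j^{\rm free}\ge\omega_{j+a}$ for $j\le V-a$. Hence
$$\sum_j\phi(\omega_j^{\rm free})\ge\mathcal E(n)-a\,[\phi(5)-\phi(\mu)]\ge\mathcal E(n)-{\rm err}.$$
By (9), the factor $(1-\varepsilon)^2$ costs at most $CV\eta\varepsilon$. This proves (22), and with it (8).

The chain is treated by the same steps, with $V=\ell$ and $g=0$. One measurement at the first site now fixes both $m^1$ and $m^2$, and $m^3=0$. The configuration $n$ is then constant and lies in the $(1,2)$ plane. Its frequencies are $\sqrt{(2+\mu)(v(k)+\mu)}$, so the identity $\mathcal E(n)=Vf_{\ell,\mu}$ replaces (11). This completes the proof of Result 1.

## VI. An exponential tilt of the Gibbs state

We next show that in the Gibbs state $\rho=e^{-\beta H}/Z$,
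$$\big\langle e^{c_0\theta F}\big\rangle\le\exp\big(C\eta^{1/12}L^d\big).\tag{23}$$
For commuting $H$ and $F$ this would follow directly from (7) and (8). Here they do not commute, and the Golden–Thompson inequality points the wrong way. We use a tilted state instead [12].

Put $\lambda=c_0\theta$ and $\kappa=\beta g=\beta\eta\lambda\ge\lambda$. Define
$$A=e^{\lambda F/2},\qquad\psi(\lambda)=\ln\langle A^2\rangle,\qquad\sigma=A\rho A/\langle A^2\rangle .$$
The inequality (B1) gives ${\rm Tr}(A\rho A)^p\le{\rm Tr}\,A^p\rho^pA^p$ for $p\ge1$, with equality at $p=1$. Differentiating at $p=1$ yields
$$\mathcal S(\sigma)\ge\psi-\lambda\psi'+\ln Z+\beta\,\langle A^2H\rangle/\langle A^2\rangle .$$
Use $\sigma$ as a trial state for $H-gF$, noting that ${\rm Tr}\,\sigma F=\psi'$. This gives
$$\ln\frac{{\rm Tr}\,e^{-\beta(H-gF)}}{Z}\ge\psi+(\kappa-\lambda)\psi'-\beta E,\qquad E=\frac{\langle[A,[H,A]]\rangle}{2\langle A^2\rangle}.$$
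The function $\psi$ is convex and vanishes at zero, so $\psi'\ge\psi/\lambda$. By (7) and (8),
$$\beta\eta\,\psi(\lambda)\le C\beta\eta^{13/12}L^d+\beta E .\tag{24}$$

To bound $E$, work in the basis in which all $s^1_r$ are diagonal. There
$$[A,[H,A]]_{xy}=-H_{xy}(A_x-A_y)^2 .$$
Each $x$ is connected to at most $CL^d$ states $y\neq x$, with $|H_{xy}|\le C$. Connected states differ by $\hbar$ in two of the $s^1_r$, so $(A_x-A_y)^2\le C\hbar^2A_xA_y$. Finally, positivity of $\rho$ gives
$$2|\rho_{xy}|A_xA_y\le\rho_{xx}A_x^2+\rho_{yy}A_y^2 .$$
Hence $E\le C\hbar^2L^d$, and (24) gives (23).

The factor $\beta$ cancels in (24), which is why the estimate survives at $T=0$. The signs of $H_{xy}$ were never used, so the sign problem of the cubic model plays no role.

## VII. Directional order

### A. Reflection positivity

We use two standard facts [13], also stated in Section 2.2 of [5]. Let $\vartheta$ be a reflection between sites, combined with complex conjugation.

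- If $H=H_++\vartheta H_+-\sum_iO_i\,\vartheta O_i$, with $H_+$ and the $O_i$ supported in one half of the torus, then $\langle O\,\vartheta O\rangle\ge0$ for every $O$ supported in that half.
- Let a probability measure be reflection positive for all such planes, and let equal cubes tile the torus with an even number along each axis. The probability that an event, suitably reflected, occurs in $k$ given cubes is at most $z^k$. Here $z$ is the probability that it occurs in all cubes, raised to the inverse number of cubes. This is the chessboard estimate.

Only the terms $-s^\alpha s^\alpha$ cross a plane normal to $e_\alpha$. Choose a single-site basis in which two components, including $s^1$ and $s^\alpha$, are real and the third is imaginary. Every bond term is then real, and $H$ has the required form.

The joint law of the $s^1_r$ does not depend on this choice of basis. It is therefore reflection positive in every direction, and the rest of the argument concerns this classical measure.

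### B. The Peierls argument

Consider the overlapping cubes $Q_t=Rt+\{0,\dots,2R-1\}^d$, where $R$ is a power of two and $L\ge4R$. Fix $0<a<1/4$. Call a cube *low* if the mean $\bar q$ of $q_r$ over it is at most $a$, *high* if $\bar q\ge1-a$, and *bad* otherwise. Neighboring cubes share half of their sites, so a low cube cannot neighbor a high one.

Let $F_Q$ be the part of $F$ inside a cube $Q$. We have $w\ge|q-q'|$ and $w\ge q(1-q)+q'(1-q')$. Join each ordered pair of sites in $Q$ by changing one coordinate at a time. Each bond is used by at most $(2R)^{d+1}$ pairs. Therefore
$$\bar q(1-\bar q)={\rm mean}_Q\,[q(1-q)]+{\rm Var}_Q\,q\le CF_Q/R^{d-1}.$$
A bad cube thus has $F_Q\ge caR^{d-1}$. By (23) and Markov's inequality, the chessboard constant of this event obeys
$$z\le\exp\big(-ca\theta R^{d-1}+C\eta^{1/12}R^d\big).$$

Given a large number $A_0$, let $R$ be the least power of two with $a\theta R^{d-1}\ge A_0$. The second term in the exponent is at most one if $\eta^{1/12}\theta^{-d/(d-1)}$ is small enough in terms of $a$ and $A_0$. This quantity equals $T^{73/12}/\hbar^6$ when $d=3$ and $T\ge\hbar$, and equals $\eta^{1/12}$ otherwise. Condition (4) makes it as small as we wish.

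The cubes fall into $2^d$ tilings. Hence any $k$ distinct cubes are all bad with probability at most $\zeta^k$, where $\zeta=z^{1/2^d}$ can be made arbitrarily small.

Take two cubes whose labels are $x$ steps apart along an axis. Regard them as the bottom corners of a planar square of labels with side $x$. If they are not both low or both high, no path of non-bad cubes joins them in this square.

By planar duality, a path of bad cubes, with diagonal steps allowed, then runs from the bottom side to one of the other three sides. A path starting at position $j$ contains at least $\min(j,x-j)+1$ cubes. The probability of such a path is at most
$$\sum_{j=0}^x(8\zeta)^{\min(j,x-j)+1}\le C\zeta .$$
Moving along one axis at a time, any two cubes are both low or both high with probability at least $1-C\zeta$.

The translate $Q_0+r$ is covered by $2^d$ of the cubes. If these cubes and $Q_0$ are all low or all high, the mean of $q_y(1-q_{y+r})$ over $y\in Q_0$ is at most $2^da$. Translation invariance gives
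$$\langle q_0(1-q_r)\rangle\le2^da+C\zeta .$$
Choosing $a$, then $A_0$, then $\eta_\delta\le\delta$, proves the first part of (5) for $\alpha=1$. Joint rotations of the lattice and the spins give the other values of $\alpha$.

The same rotations show that $\langle q^\alpha_0\rangle$ is the same for all $\alpha\le d$. Jensen's inequality, together with (7) and (8) at temperatures $T$ and $2T$, gives
$$\langle H\rangle\le2T\ln\frac{Z(\beta/2)}{Z(\beta)}\le C\eta L^d .\tag{25}$$
For $d=2$ this implies $\langle q_0^3\rangle\le C\eta$. The second part of (5) now follows from $\sum_{\alpha=1}^3q^\alpha_0=1+\hbar$.

### C. The ordered states

Take a subsequential limit $L\to\infty$. It is a translation invariant KMS state, or a ground state if $T=0$. In its GNS representation, spatial averages of local observables converge to central operators. Conditioning on a translation invariant central projection preserves translation invariance and the KMS or ground state property [14].

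Let $\hat q^\alpha$ be the spatial average of $q^\alpha_r$, and let $\Pi_\alpha$ be its spectral projection onto $[1/2,1]$. We have $|\hat q^\alpha-\Pi_\alpha|\le2\hat q^\alpha(1-\hat q^\alpha)$. By (5),
$$\langle\Pi_\alpha\rangle\ge1/d-3\delta,\qquad\langle\Pi_\alpha(1-\hat q^\alpha)\rangle\le2\delta .$$

Let $\langle\cdot\rangle_\alpha$ be the state conditioned on $\Pi_\alpha$. Then $\langle q^\alpha_r\rangle_\alpha\ge1-C\delta$, and consequently $\langle q^\gamma_r\rangle_\alpha\le C\delta$ for $\gamma\ne\alpha$. By (25), $\langle(s^\alpha_{r+e_\alpha}-s^\alpha_r)^2\rangle_\alpha\le C\eta$. These three bounds and the Cauchy–Schwarz inequality give (6). Result 2 is proved.

## VIII. Physical implications and limits

For the unscaled orbital Hamiltonian $-\mathcal J\sum S^\alpha_rS^\alpha_{r+e_\alpha}$, the physical temperature is $T_{\rm ph}=\mathcal JS^2T$. The proven ranges of directional order at large $S$ are as follows.

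| Lattice | Ref. [5] | This work |
|---|---|---|
| Square | $\mathcal JS^{3/2}\ll T_{\rm ph}\le c\mathcal JS^2$ | $0\le T_{\rm ph}\le c\mathcal JS^2$ |
| Cubic | none | $0\le T_{\rm ph}\le c\mathcal JS^{74/73}$ |

Both new ranges contain the regime $T_{\rm ph}\lesssim\mathcal JS$, in which zero point motion selects the axis.

Translation invariant KMS states minimize the free energy density, and translation invariant ground states minimize the energy density [14]. By (6), the free energy as a function of separate couplings $\mathcal J_\alpha$ therefore has a cusp where they are equal. At $T=0$ this proves, for large $S$, the first order quantum transition found numerically for $S=1/2$ on the square lattice [15].

We have not evaluated the threshold on $S$, and the proof does not reach $S=1/2$. On the cubic lattice it does not reach $T_{\rm ph}\sim\mathcal JS^2$, because the wall term in (17) vanishes in the classical limit. We do not expect the exponents $13/12$ and $72/73$ to be optimal.

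## Appendix A: The Holstein–Primakoff representation

At each site choose a right handed frame $(\vec u_1,\vec u_2,\vec n)$ and a boson $a$. Define
$$N=a^\dagger a,\qquad\vec\xi=\vec u_1\,\frac{a+a^\dagger}{\sqrt2}+\vec u_2\,\frac{a-a^\dagger}{i\sqrt2}.$$
Write $N=(2S+1)j+N'$ with $0\le N'\le2S$. This identifies Fock space with the product of the spin space, labeled by $N'=S-\vec n\cdot\vec S$, and an auxiliary space labeled by $j$. The spin acts on the first factor. The subspace $j=0$ is the copy of the spin space used in Sections V B and V C.

We claim that $\vec{\mathcal R}=\vec s-\vec n-\sqrt\hbar\,\vec\xi$ obeys
$$\|\mathcal R^\alpha\psi\|\le C\hbar\,\|(N+1)\psi\|.\tag{A1}$$
Its component along $\vec n$ is $-\hbar N'$. For $1\le N\le2S$, the matrix element of $(\vec u_1+i\vec u_2)\cdot\vec{\mathcal R}$ from $N$ to $N-1$ is
$$\sqrt{2\hbar N}\,\Big(\sqrt{1-\hbar(N-1)/2}-1\Big),$$
whose modulus is at most $\hbar N$. For $N>2S$, the spin and boson contributions are each bounded by $C\sqrt{\hbar N}\le C\hbar N$. The adjoint is treated in the same way. Thus $\mathcal R^\alpha$ is a sum of three weighted shifts with weights at most $C\hbar(N+1)$, which proves (A1).

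Applying $\big|\,\|x+y\|^2-\|x\|^2\big|\le\varepsilon\|x\|^2+2\varepsilon^{-1}\|y\|^2$ to each square in $H$ gives (18).

## Appendix B: The Golden–Thompson inequality with a remainder

The Araki–Lieb–Thirring inequality [16] states that for matrices $P,Q\ge0$, $p\ge1$ and $u>0$,
$${\rm Tr}\,(PQP)^{pu}\le{\rm Tr}\,(P^pQ^pP^p)^u.\tag{B1}$$
With $u=2$ and the Trotter formula, it gives ${\rm Tr}\,e^{P'+Q'}\le{\rm Tr}\,(e^{P'/2}e^{Q'/2})^2$ for Hermitian $P',Q'$.

Take $P'=-t[WXW^\dagger+\tau(1-WW^\dagger)]$ and $Q'=-tY$. By the min–max principle, the left side is at least ${\rm Tr}\,e^{-t(X+W^\dagger YW)}$. Let $\tau\to\infty$ and write $\tilde Y_t=W^\dagger Y_tW$. Then
$${\rm Tr}\,e^{-t(X+W^\dagger YW)}\le{\rm Tr}\,(X_t\tilde Y_t)^2={\rm Tr}\,X_t^2\tilde Y_t^2-\tfrac12\big\|[X_t,\tilde Y_t]\big\|_2^2 .$$
Furthermore,
$${\rm Tr}\,X_t^2\tilde Y_t^2={\rm Tr}\,X_t^2W^\dagger Y_t^2W-\big\|(1-WW^\dagger)Y_tWX_t\big\|_2^2 .$$
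Inserting both relations into $\ln x=\int_0^\infty(e^{-t}-e^{-tx})\,dt/t$ gives (13).
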